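\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\GenC}{\widetilde\C}
\newcommand{\Alg}{{\mathcal A}}
\newcommand{\cLin}{{\mathcal L}}
\newcommand{\Cnt}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\gap}{\mathop{\mathrm{gap}}\nolimits}
\newcommand{\spn}{\mathop{\mathrm{span}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Internal Colombeau $C^*$-algebras\\ and approximate $C^*$-algebras}
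\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the internal and the strictly internal $C^*$-subalgebras of the Colombeau algebra $\Gen_B$ over a $C^*$-algebra $B$. The two classes coincide if $B$ is commutative, and they differ as soon as $B$ contains $\ell^\infty(\N,M_2)$. The reason is that the axioms of a $C^*$-algebra are unstable. We construct closed self-adjoint spaces of operators on a separable Hilbert space that are closed under multiplication up to an arbitrarily small error, but remain at a fixed distance from every algebra. It follows that Kitaev's theorem, by which finite-dimensional approximate $C^*$-algebras are close to $C^*$-algebras, fails in infinite dimensions. We also construct almost nested projections that are far from every nest, and deduce that the two classes differ for the CAR algebra.
\end{abstract}

\section{Introduction}
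Colombeau's construction \cite{Colombeau} attaches to a Banach algebra $B$ an algebra $\Gen_B$, which consists of nets in $B$ of polynomial growth modulo nets that decay faster than any power. It is an algebra over the ring $\GenC$ of generalized complex numbers, and it provides a setting for generalized functions and generalized operators \cite{Garetto,GV}. Vernaeve \cite{Vernaeve} found that an arbitrary $C^*$-subalgebra of $\Gen_B$ retains little of the classical spectral theory: a self-adjoint element may have nonreal spectral values. He recovered much of the theory in \emph{strictly internal} subalgebras, those represented by a net of Banach subalgebras of $B$. This definition asks for a representative of a special kind. The natural weaker requirement is that the algebra be \emph{internal}, i.e., represented by some net of subsets of $B$ \cite{OV}. We investigate whether the two conditions agree, that is, whether an internal algebra always comes from algebras on the level of representatives.

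Behind this lies a question of classical operator theory (proposition \ref{prop_transfer}): if a set of operators satisfies the axioms of a $C^*$-algebra up to a small error, is it close to a $C^*$-algebra? The perturbation theory begun by Kadison and Kastler \cite{KK} compares two algebras that are given in advance; see \cite{Johnson77,RT,CSSWW} for positive results and \cite{Johnson82,CC} for counterexamples. The stability theory of approximate homomorphisms \cite{Johnson88,Farah,MV} likewise starts from a given algebra. Here the algebra itself has to be found. The strongest result known to us is due to Kitaev \cite{Kitaev}: every finite-dimensional $\eta$-$C^*$-algebra (see \S\ref{section_algebras}) is $O(\eta)$-isomorphic with a $C^*$-algebra, with a constant that does not depend on the dimension.

Our main result is that the answer is negative in infinite dimensions, already for sequences of $2\times2$ matrices (theorem \ref{thm_main}, corollary \ref{cor_main}). There is an absolute constant $c>0$ such that, for every $\eta>0$, some closed self-adjoint unital subspace $V$ of $\ell^\infty(\N,M_2)$ satisfies
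\[
\dist(xy,V)\le\eta\norm x\norm y\qquad(x,y\in V),
\]
while its distance from every algebra of operators is at least $c$. The space $V$ carries a bilinear product that makes it an $\eta$-$C^*$-algebra, and it is not $c$-isomorphic with any Banach algebra. No additional set-theoretic axiom is used. On the other hand, approximate subalgebras of commutative $C^*$-algebras are always close to subalgebras, with a linear estimate (theorem \ref{thm_commutative}).

Consequently, if $B$ contains $\ell^\infty(\N,M_2)$, then $\Gen_B$ has an internal $C^*$-subalgebra that is not strictly internal, even up to an isomorphism induced by a net of arbitrary maps (theorem \ref{thm_internal}). This applies to the algebra of all operators on an infinite-dimensional Hilbert space. For a von Neumann algebra $B$ without finite-dimensional summands, the two classes coincide exactly when $B$ is commutative (corollary \ref{cor_dichotomy}).

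The space $V$ is not separable. A second construction, based on almost nested projections that are far from every nest (proposition \ref{prop_nest}), gives separable counterexamples (theorem \ref{thm_separable}, corollary \ref{cor_CAR}). These are closed under addition only up to a small error, which is all that internal sets require. We do not know an example that is both separable and linear.

Both constructions turn a finite configuration of subspaces that cannot be corrected into a single object. The idea of passing from diagrams to objects by infinite combinatorics is systematically used in universal algebra by Gillibert and Wehrung \cite{GW}. The sets in \S\ref{section_main} are variants of the analytic gaps of Todorcevic and Avil\'es \cite{Todorcevic,AT}, and they are linked together as in the Tychonoff corkscrew. Theorem \ref{thm_commutative} adapts the Stone--Weierstrass and Tietze arguments; for the linear perturbation theory of function algebras, see \cite{Jarosz}.

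\section{Preliminaries}
We write $M_n$ for the complex $n\times n$ matrices, $\cLin(H)$ for the bounded operators on a Hilbert space $H$, and $\Cnt(Y)$ for the continuous complex functions on a compact Hausdorff space $Y$. The characteristic function of a set $U$ is $1_U$, and $[a,b]:=ab-ba$.

\subsection{Algebras}\label{section_algebras}
Banach algebras are complex and associative. The letter $B$ denotes a unital $C^*$-algebra. A \emph{cone} in a normed space is a nonempty subset closed under multiplication by complex scalars. For cones $V$, $W$, let $\gap(V,W)$ be the least $r\ge0$ such that
\[
\dist(v,W)\le r\norm v\quad(v\in V),\qquad \dist(w,V)\le r\norm w\quad(w\in W).
\]
For closed subspaces, this agrees up to a factor $2$ with the Kadison--Kastler distance, the Hausdorff distance between the unit balls.

Following \cite{Kitaev}, an \emph{$\eta$-$C^*$-algebra} is a Banach space with a bilinear product $\diamond$, a unit, and a conjugate-linear isometric involution such that $(x\diamond y)^*=y^*\diamond x^*$ and
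\begin{gather*}
\norm{x\diamond y}\le(1+\eta)\norm x\norm y,\qquad \norm{x^*\diamond x}\ge(1-\eta)\norm x^2,\\
\norm{(x\diamond y)\diamond z-x\diamond(y\diamond z)}\le\eta\norm x\norm y\norm z.
\end{gather*}
Kitaev allows an approximate unit element; ours will be exact. A \emph{$c$-isomorphism} from a Banach algebra onto such a space is a linear bijection $\phi$ with $\big|\norm{\phi(a)}-\norm a\big|\le c\norm a$ and $\norm{\phi(ab)-\phi(a)\diamond\phi(b)}\le c\norm a\norm b$. We impose no condition on units or involutions, which only strengthens our negative results.

\subsection{Generalized function algebras, internal sets}
A net $(u_\eps)_{\eps\in(0,1)}$ in a normed space $E$ is \emph{moderate} if $\norm{u_\eps}\le\eps^{-m}$ for some $m$ and all small $\eps$. It is \emph{negligible} if, for each $m$, $\norm{u_\eps}\le\eps^m$ for all small $\eps$. The quotient of moderate by negligible nets is $\Gen_E$, and $\GenC:=\Gen_\C$. Classes are written $[(u_\eps)_\eps]$, and all operations are defined on representatives.

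For nonempty $A_\eps\subseteq E$, the \emph{internal set} $[(A_\eps)_\eps]$ consists of the classes that have a representative with $u_\eps\in A_\eps$ for small $\eps$. Equivalently, $(\dist(u_\eps,A_\eps))_\eps$ is negligible. Internal sets are closed in the sharp topology \cite{OV}.

An \emph{internal $C^*$-subalgebra} of $\Gen_B$ is an internal set that is a $\GenC$-subalgebra, contains $1$ and is closed under $*$. It is a Colombeau $C^*$-algebra in the sense of \cite{Vernaeve}. If $B'$ is a Banach algebra and $C_\eps\subseteq B'$ are closed subalgebras, then $[(C_\eps)_\eps]$ is called \emph{strictly internal} \cite{Vernaeve}. The $C_\eps$ need not be self-adjoint.

A map $\Phi\colon[(C_\eps)_\eps]\to\Gen_B$ is \emph{internal} if there are maps $\Phi_\eps\colon C_\eps\to B$, not necessarily linear or continuous, such that $(\Phi_\eps(a_\eps))_\eps$ is a representative of $\Phi([(a_\eps)_\eps])$ for every moderate net with $a_\eps\in C_\eps$.

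\section{Approximate subalgebras}
\subsection{Definition and relation with internal algebras}
\begin{df}
A cone $V\subseteq B$ with $1\in V=V^*$ is a \emph{$\delta$-subalgebra} if, for all $x,y\in V$,
\[
\dist(x+y,V)\le\delta(\norm x+\norm y),\qquad \dist(xy,V)\le\delta\norm x\norm y.
\]
\end{df}

\begin{df}
Let $C$ be a Banach algebra and $V\subseteq B$ a cone. A \emph{$(\kappa,\delta)$-isomorphism} of $C$ onto $V$ is a map $\phi\colon C\to B$ such that $\gap(\phi(C),V)\le\delta$ and, for all $a,b\in C$ and $\lambda\in\C$,
\begin{gather*}
\phi(\lambda a)=\lambda\phi(a),\qquad \kappa^{-1}\norm a\le\norm{\phi(a)}\le\kappa\norm a,\\
\norm{\phi(a+b)-\phi(a)-\phi(b)}\le\delta(\norm a+\norm b),\qquad \norm{\phi(ab)-\phi(a)\phi(b)}\le\delta\norm a\norm b.
\end{gather*}
\end{df}
E.g., if $C\subseteq B$ is a closed subalgebra with $\gap(C,V)\le\delta$, then the inclusion is a $(2,\delta)$-isomorphism.

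\begin{prop}\label{prop_transfer}\leavevmode
\begin{enumerate}
\item For cones $V_\eps,W_\eps\subseteq B$, we have $[(V_\eps)_\eps]=[(W_\eps)_\eps]$ iff $(\gap(V_\eps,W_\eps))_\eps$ is negligible.
\item $\Alg\subseteq\Gen_B$ is an internal $C^*$-subalgebra iff $\Alg=[(V_\eps)_\eps]$ for $\delta_\eps$-subalgebras $V_\eps$ with $(\delta_\eps)_\eps$ negligible.
\item Let $\Alg=[(V_\eps)_\eps]$ be as in part 2, and let $\Phi$ be an internal $\GenC$-algebra isomorphism of a strictly internal algebra $[(C_\eps)_\eps]$ onto $\Alg$. Then there are $m\in\N$ and a negligible net $(\delta'_\eps)_\eps$ such that $C_\eps$ admits an $(\eps^{-m},\delta'_\eps)$-isomorphism onto $V_\eps$, for small $\eps$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The condition is clearly sufficient. Conversely, choose $x_\eps$ in the unit ball of $V_\eps$ such that $\dist(x_\eps,W_\eps)$ is at least half of its supremum over this ball. Since $[(x_\eps)_\eps]\in[(W_\eps)_\eps]$, these suprema form a negligible net. The same holds with $V$ and $W$ exchanged.

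(2) The condition is clearly sufficient. Let $\Alg=[(A_\eps)_\eps]$ be an internal $C^*$-subalgebra. Let $V_\eps$ be the cone generated by $1$ and by all $x$, $x^*$ with $x\in A_\eps$ and $1/2\le\norm x\le2$. Partitioning $(0,1)$ according to the three kinds of generators, we see that an element of $[(V_\eps)_\eps]$ is a $\GenC$-linear combination of $1$, an element of $\Alg$ and the adjoint of an element of $\Alg$. So $[(V_\eps)_\eps]\subseteq\Alg$.

Suppose that $u\in\Alg\setminus[(V_\eps)_\eps]$. Then $\norm{u_\eps}\ge\dist(u_\eps,V_\eps)\ge\eps^m$ for some $m$ and all $\eps$ in a set $S$ accumulating at $0$. The net equal to $u_\eps/\norm{u_\eps}$ on $S$ and to $0$ elsewhere represents a $\GenC$-multiple of $u$. It therefore differs negligibly from a net $x_\eps\in A_\eps$. For small $\eps\in S$ we have $\norm{u_\eps}x_\eps\in V_\eps$, which contradicts the choice of $S$. Hence $\Alg=[(V_\eps)_\eps]$.

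Let $\delta_\eps$ be the least number for which $V_\eps$ is a $\delta_\eps$-subalgebra. Choosing normalized pairs in $V_\eps$ that realize half of the defect for sums, resp.\ products, shows that $(\delta_\eps)_\eps$ is negligible.

(3) Choose a unit vector $a$ in each complex line of $C_\eps$ and put $\phi_\eps(\lambda a):=\lambda\Phi_\eps(a)$. As $\Phi$ is $\GenC$-linear, $(\phi_\eps)_\eps$ also induces $\Phi$. There is $m$ such that $\eps^m\le\norm{\phi_\eps(a)}\le\eps^{-m}$ for small $\eps$ and all unit vectors $a\in C_\eps$. Indeed, otherwise we find unit vectors along a sequence $\eps_j\to0$ which, extended by $0$, give either a net with a non-moderate image or a nonzero element of the kernel of $\Phi$. The defects of additivity and multiplicativity of $\phi_\eps$ are negligible, by the same choice of normalized pairs as in part 2. Finally, $[(\phi_\eps(C_\eps))_\eps]=\Alg$, and part 1 applies.
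\end{proof}

\subsection{Lifting idempotents}\label{section_lifting}
Let $\phi$ be a $(\kappa,\delta)$-isomorphism of a Banach algebra $C$ onto a cone $V\subseteq B$, where $\kappa\ge2$ and $0<\delta\le\kappa^{-n_0}$. Here and in \S\ref{section_counter}, $O(\delta)$ denotes a quantity bounded by $\kappa^n\delta$ with an absolute constant $n$, and $x\approx y$ means $\norm{x-y}=O(\delta)$. Only finitely many exponents $n$ occur, and we fix the absolute constant $n_0$ so large that every $O(\delta)$ below is at most $1/4$. On elements whose norms are bounded by a fixed power of $\kappa$, the map $\phi$ preserves sums and products up to $\approx$, and $a\approx b$ iff $\phi(a)\approx\phi(b)$.

A \emph{lift} of a projection $p\in B$ is an idempotent $q\in C$ with $\phi(q)\approx p$. Lifts have norm at most $2\kappa$. We call a projection in $V$ \emph{central} if it commutes with $V$.

\begin{lemma}\label{lemma_lift}\leavevmode
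\begin{enumerate}
\item Every projection in $V$ has a lift.
\item A lift of a central projection belongs to the centre of $C$.
\item If $e,e'$ lift central projections $\chi\ge\chi'$, then $ee'=e'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $a\in C$ with $\phi(a)\approx p$. Then $t:=a^2-a\approx0$, and
\[
q:=a+\tfrac12(2a-1)\big((1+4t)^{-1/2}-1\big)\in C
\]
is an idempotent with $q\approx a$.

(2) Let $e$ lift $\chi$. If $x\in eC(1-e)$ had norm $1$, then, for $v\in V$ with $v\approx\phi(x)$, we would get $\phi(x)=\phi([e,x])\approx[\chi,v]=0$, hence $x\approx0$. So $eC(1-e)=0$. Similarly, $(1-e)Ce=0$.

(3) The element $e'-ee'$ is an idempotent of norm $O(\delta)$, so it vanishes.
\end{proof}

The next lemma converts an approximate relation in $V$ into a relation in $C$ that holds with arbitrary precision, far enough along a sequence of central projections.

\begin{lemma}\label{lemma_orthogonal}
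Let $\chi_1\ge\chi_2\ge\cdots$ be central projections in $V$, with lifts $e_m$. Let $q,q'$ be lifts of projections $p,p'\in B$ such that $pp'\approx0$ and
\[
\limsup_{m\to\infty}\norm{\chi_m[p,v]}\le2\delta\norm v\qquad(v\in V).
\]
Then $e_mqq'\to0$ and $e_mq'q\to0$ in $C$.
\end{lemma}
\begin{proof}
The seminorm $\nu(x):=\limsup_m\norm{e_mx}$ satisfies $\nu(ax),\nu(xa)\le\norm a\nu(x)$. Fix $x\in C$ and $m$, and choose $v\in V$ within $O(\delta)\norm{e_mx}$ of $\phi(e_mx)$. For $l\ge m$, we have $e_l[q,x]=e_l[q,e_mx]$. The image of this element under $\phi$ is within $O(\delta)\norm{e_mx}$ of $\chi_l[p,v]$. Hence $\nu([q,x])\le\frac14\norm{e_mx}$. As $m$ is arbitrary,
\[
\nu([q,x])\le\tfrac14\nu(x)\qquad(x\in C).
\]
For $x=qq'(1-q)$ and $x=(1-q)q'q$ we have $[q,x]=\pm x$, so $\nu(x)=0$. The difference of these two elements is $[q,q']$, so $\nu([q,q'])=0$. Let $r:=qq'$. Then $r^2-r=q[q',q]q'$ and $r\approx0$. Therefore $\nu(r)=\nu(r^2)\le\frac14\nu(r)$, and $\nu(qq')=\nu(q'q)=0$.
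\end{proof}

\section{Internal subalgebras of $\Gen_{\Cnt(Y)}$}
\begin{thm}\label{thm_commutative}
There is an absolute constant $M$ such that, for every $\delta$-subalgebra $V$ of $\Cnt(Y)$ with $\delta>0$, there is a unital $C^*$-subalgebra $A\subseteq\Cnt(Y)$ with $\gap(V,A)\le M\delta$.
\end{thm}
\begin{proof}
We may assume that $\delta$ is small. In this proof, the constants in $O(\delta)$ are absolute. Let $R:=\{\Re f:f\in V,\ \norm f\le1\}$. Elements of $R$ are within $\delta$ of $V$. A real function of norm at most $1$ that is within $r$ of $V$ is within $2r$ of $R$. So a fixed real polynomial in elements of $R$ and constants in $[-1,1]$ is within $O(\delta)$ of $R$, provided that it takes values in $[-1,1]$.

Consider the lower semicontinuous pseudometric
\[
d(y,y'):=\sup_{u\in R}|u(y)-u(y')|.
\]
Suppose that $d(y,y')\le1/2$. For $u\in R$, put $h:=(u-u(y'))/2$ and $t:=u(y)-u(y')$. The function $3h-4h^3$ takes values in $[-1,1]$, and its values at $y$ and $y'$ differ by $|3t-t^3|/2\ge\frac{11}8|t|$. Hence $d(y,y')\ge\frac{11}8d(y,y')-O(\delta)$, i.e., $d(y,y')=O(\delta)$. It follows that $d(y,y')\le1/2$ defines a closed equivalence relation. Let $\overline Y$ be the compact Hausdorff quotient and $A:=\Cnt(\overline Y)\subseteq\Cnt(Y)$. Each $u\in R$ has oscillation $O(\delta)$ on each class, hence on the preimage of a neighbourhood of each point of $\overline Y$. A partition of unity on $\overline Y$ gives a real $\bar u\in A$ with $\norm{u-\bar u}=O(\delta)$. Thus the unit ball of $V$ is within $O(\delta)$ of $A$.

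For the converse, say that $u\in R$ \emph{separates} $(E,E')$ if $u<-0.9$ on $E$ and $u>0.9$ on $E'$. Then $-u$ separates $(E',E)$. Fix a polynomial $\psi\colon[-1,1]\to[-1,1]$ with $\psi<-0.95$ on $[-1,1/8]$ and $\psi>0.95$ on $[1/4,1]$. If $y$, $y'$ are inequivalent, choose $u\in R$ with $u(y')-u(y)>1/2$. An element of $R$ close to $\psi((u-u(y))/2)$ separates a neighbourhood of $y$ from a neighbourhood of $y'$. If $u_i$ separates $(E_i,E')$ for $i=1,2$, then an element of $R$ close to $\psi((u_1+u_2)/2)$ separates $(E_1\cup E_2,E')$. No error accumulates when this step is repeated. By compactness, any two disjoint closed unions of classes can be separated.

Let $\Delta\le1$ be the supremum of $\dist(g,V)$ over all real $g\in A$ with $\norm g\le1$. For such $g$, let $u$ separate $(\{g\le-1/3\},\{g\ge1/3\})$. Then $\norm{g-u/3}\le0.7$, so $g-\bar u/3\in A$ has norm at most $3/4$ and distance at most $3\Delta/4$ from $V$. Adding $\bar u/3$, which is within $O(\delta)$ of $V$, gives $\dist(g,V)\le3\Delta/4+O(\delta)$. Hence $\Delta=O(\delta)$. Complex functions are treated by taking real and imaginary parts.
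\end{proof}

By proposition \ref{prop_transfer}, we obtain:
\begin{cor}\label{cor_commutative}
Every internal $C^*$-subalgebra of $\Gen_{\Cnt(Y)}$ is strictly internal. It has the form $[(\Cnt(Y_\eps))_\eps]$ for a net of compact Hausdorff quotients $Y_\eps$ of $Y$.
\end{cor}

\section{Counterexamples}\label{section_counter}
\subsection{An approximate $C^*$-algebra far from every algebra}\label{section_main}
In $M_2$, a chain of rank-one projections, each orthogonal to the next, alternates between two values. If consecutive projections are only almost orthogonal, then the chain can drift. We build a space in which such a chain is visible only two links at a time, and show that a nearby algebra would have to straighten all links at a single point.

Fix an even integer $N\ge2$ and put $\eta:=51/N$. For $0\le k\le N$, let $p_k\in M_2$ be the projection onto the vector $(\cos\alpha_k,\sin\alpha_k)$, where $\alpha_k:=k\pi/2+k\pi/(2N)$. Then
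\begin{equation}\label{eq_drift}
\norm{p_kp_{k+1}}=\norm{p_k+p_{k+1}-1}=\sin\frac\pi{2N},\qquad \norm{p_0-p_N}=1.
\end{equation}
We attach commutative labels to these projections, so that they can be made exactly orthogonal by a small change of the product. Let $\Omega:=\{-1,1\}^{N+2}$, with coordinates $\omega_0,\dots,\omega_N,\omega_*$ and the uniform probability measure. Put
\[
F:=M_2\oplus\Cnt(\Omega),\qquad P_k:=\Big(p_k,\ \tfrac14(1+\omega_k)\big(1+(-1)^k\omega_*\big)\Big)\in F,
\]
and let $W_k:=\spn\{1,P_k,P_{k+1}\}$ for $0\le k<N$. The $P_k$ are projections, and $P_kP_{k+1}=(p_kp_{k+1},0)$.

\begin{lemma}\label{lemma_product}
There is a bilinear product $\diamond$ on $F$ with unit $1$ such that
\[
(a\diamond b)^*=b^*\diamond a^*,\qquad\norm{a\diamond b-ab}\le\eta\norm a\norm b,
\]
and such that every $W_k$ is closed and commutative under $\diamond$.
\end{lemma}
\begin{proof}
For $a=(a',a'')\in F$, let $\ell_k(a):=4\int_\Omega a''\omega_k$. Then $\ell_k(1)=0$, $\ell_k(P_k)=1$, $\ell_k(P_l)=0$ for $l\ne k$, and $\ell_k(a^*)=\overline{\ell_k(a)}$. By Bessel's inequality, $\sum_k|\ell_k(a)|^2\le16\norm a^2$. Define
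\[
a\diamond b:=ab-\sum_{|k-l|=1}\ell_k(a)\ell_l(b)P_kP_l.
\]
By \eqref{eq_drift} and the Cauchy--Schwarz inequality, the sum has norm at most $32\sin(\pi/(2N))\norm a\norm b\le\eta\norm a\norm b$. The statements about the unit and the involution are immediate. Finally, $P_k\diamond P_k=P_k$ and $P_k\diamond P_{k+1}=P_{k+1}\diamond P_k=0$.
\end{proof}

Let $\Sigma:=\{0,\dots,N\}$ and $Z:=\Sigma^\N$, with the product topology. Let $\Gamma$ be the countable set of all pairs $\gamma=(s_0,s_1)$ of finite words over $\Sigma$ of equal length $|\gamma|$. Indices of such pairs are read modulo $2$. For $k\in\Sigma$ and $z\in Z$, put
\[
U_{k,z}:=\{(s_0,s_1)\in\Gamma:\text{the word $s_k$, followed by the letter $k$, is an initial segment of $z$}\}.
\]
If $k\ne l$ have the same parity and $\gamma\in U_{k,z}\cap U_{l,z'}$, then $|\gamma|$ is the length of the longest common initial segment of $z$ and $z'$. Hence
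\begin{equation}\label{eq_finite}
U_{k,z}\cap U_{l,z'}\text{ is finite, if $k\ne l$ and $k\equiv l\pmod 2$.}
\end{equation}
Nevertheless, these sets have common points that avoid any prescribed finite exceptional sets for consecutive pairs:

\begin{lemma}\label{lemma_Baire}
Let $m_k\colon Z\times Z\to\N$ ($0\le k<N$) be arbitrary maps. Then there are $z_0,\dots,z_N\in Z$ and $\gamma\in\bigcap_{k=0}^NU_{k,z_k}$ such that $|\gamma|\ge m_k(z_k,z_{k+1})$ for all $k<N$.
\end{lemma}
\begin{proof}
A \emph{cylinder} is the set of all elements of $Z$ that extend a given finite word. We define non-meagre sets $Y_N,Y_{N-1},\dots,Y_0$ and integers $n_k$, while successively shrinking two cylinders $I_0$, $I_1$ (again with indices modulo $2$). Initially, $Y_N=I_0=I_1=Z$.

Suppose that the non-meagre set $Y_{k+1}\subseteq I_{k+1}$ has just been defined. For $z\in I_k$, the sets
\[
Y_{k+1}(z,n):=\{z'\in Y_{k+1}:m_k(z,z')\le n\}\qquad(n\in\N)
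\]
cover $Y_{k+1}$. So one of them is dense in some cylinder $I\subseteq I_{k+1}$. There are only countably many pairs $(n,I)$. By the Baire category theorem, the same pair works for all $z$ in a non-meagre set $Y_k\subseteq I_k$. Put $n_k:=n$ and replace $I_{k+1}$ by $I$. After the last step, shrink $I_0$ so that $Y_0$ is dense in it.

Density in a cylinder passes to subcylinders. So, for the final cylinders, $Y_{k+1}(z,n_k)$ is dense in $I_{k+1}$ for all $k<N$ and $z\in Y_k$. Choose words $s_0,s_1$ of the same length, at least $\max_kn_k$, whose cylinders lie in $I_0$, resp.\ $I_1$. Now choose successively $z_0\in Y_0$ and $z_{k+1}\in Y_{k+1}(z_k,n_k)$, in such a way that each $z_k$ begins with $s_k$ followed by $k$. Then $\gamma:=(s_0,s_1)$ is as required.
\end{proof}

\begin{df}
Let $V_N$ be the set of all $f\in\ell^\infty(\Gamma,F)$ such that, for all $k<N$ and $z,z'\in Z$,
\[
\dist(f(\gamma),W_k)\to0\qquad\text{as $|\gamma|\to\infty$ with $\gamma\in U_{k,z}\cap U_{k+1,z'}$.}
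\]
\end{df}

\begin{thm}\label{thm_main}
$V_N$ is a closed self-adjoint unital subspace of $\ell^\infty(\Gamma,F)$ that is closed under the pointwise product $\diamond$. In particular, it is an $\eta$-subalgebra. Let $B$ be any unital $C^*$-algebra containing $\ell^\infty(\Gamma,F)$, let $\kappa\ge2$ and $\eta\le\delta\le\kappa^{-n_0}$. Then no Banach algebra admits a $(\kappa,\delta)$-isomorphism onto $V_N\subseteq B$.
\end{thm}
\begin{proof}
The first assertions follow from lemma \ref{lemma_product}. The space $V_N$ contains all finitely supported functions and all bounded scalar functions. It also contains each projection $1_{U_{l,w}}P_l$. Indeed, if $l\in\{k,k+1\}$, then this function takes values in $W_k$. Otherwise, it has finite support in $U_{k,z}\cap U_{k+1,z'}$ by \eqref{eq_finite}.

Suppose that $\phi$ is a $(\kappa,\delta)$-isomorphism of $C$ onto $V_N$. Choose lifts $q_{k,z}\in C$ of the projections $1_{U_{k,z}}P_k$, and put $\tau:=1/(8N\kappa^2)$.

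Fix $k<N$ and $z,z'\in Z$. Let $\chi_m$ be the characteristic function of the set $\{\gamma\in U_{k,z}\cap U_{k+1,z'}:|\gamma|\ge m\}$. It is a central projection in $V_N$; let $e_m$ be a lift. As $W_k$ is commutative under $\diamond$, we have $\norm{[P_k,w]}\le2\eta\norm w$ for $w\in W_k$. By the definition of $V_N$ and \eqref{eq_drift}, lemma \ref{lemma_orthogonal} applies to $p=1_{U_{k,z}}P_k$ and $p'=1_{U_{k+1,z'}}P_{k+1}$. So there is $m=m_k(z,z')$ with
\begin{equation}\label{eq_tau}
\norm{e_m(q_{k,z}q_{k+1,z'}+q_{k+1,z'}q_{k,z})}\le\tau.
\end{equation}

Apply lemma \ref{lemma_Baire} to these maps $m_k$. We obtain $z_0,\dots,z_N$ and $\gamma$. Write $q_k:=q_{k,z_k}$, and let $e$ be a lift of the central projection $1_{\{\gamma\}}(1,0)\in V_N$. For each $k<N$, this projection lies below the $\chi_m$ associated with $(k,z_k,z_{k+1})$ and $m=m_k(z_k,z_{k+1})$. So $e=ee_m$ by lemma \ref{lemma_lift}. Put $a_k:=e(q_k+q_{k+1})$. Since $e$ is central and $\norm e\le2\kappa$, \eqref{eq_tau} gives $\norm{a_k^2-a_k}\le2\kappa\tau$. By \eqref{eq_drift}, $a_k\approx e$. Now
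\[
a_k^2-a_k=(a_k-e)+(a_k-e)^2
\]
and $\norm{a_k-e}\le1/4$, so that $\norm{a_k-e}\le4\kappa\tau$. As $N$ is even,
\[
\norm{e(q_0-q_N)}=\Big\Vert\sum_{k=0}^{N-1}(-1)^k(a_k-e)\Big\Vert\le4N\kappa\tau=\frac1{2\kappa}.
\]
Hence $\norm{\phi(e(q_0-q_N))}\le1/2$. But $\phi(e(q_0-q_N))\approx1_{\{\gamma\}}(p_0-p_N,0)$, which has norm $1$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor_main}
There is an absolute constant $c>0$ such that, for every $\eta_0>0$, there is a closed self-adjoint unital subspace $V\subseteq\ell^\infty(\N,M_2)$ with the following properties.
\begin{enumerate}
\item $\dist(xy,V)\le\eta_0\norm x\norm y$ for all $x,y\in V$.
\item $\gap(V,C)\ge c$ for every closed subalgebra $C$ of every $C^*$-algebra that contains $\ell^\infty(\N,M_2)$.
\item With a suitable product, $V$ is an $\eta_0$-$C^*$-algebra that is not $c$-isomorphic with any Banach algebra.
\end{enumerate}
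\end{cor}
\begin{proof}
Regarding scalars as scalar matrices, we embed $F$ unitally in a finite direct sum of copies of $M_2$, and hence $\ell^\infty(\Gamma,F)$ in $\ell^\infty(\N,M_2)$. Let $c:=2^{-n_0-1}$ and $V:=V_N$, with $N$ so large that $\eta\le\min(\eta_0/6,c/4)$. Parts 1 and 2 follow from theorem \ref{thm_main} with $\kappa=2$ (adjoining a unit to the ambient algebra if necessary). By lemma \ref{lemma_product}, $(V,\diamond)$ is a $6\eta$-$C^*$-algebra. A $c$-isomorphism onto it would be a $(2,c+4\eta)$-isomorphism onto $V_N$, which theorem \ref{thm_main} excludes.
\end{proof}

\begin{rem}
The estimate of lemma \ref{lemma_product} persists for matrices $a,b$ of any size over $F$. Indeed, Bessel's inequality bounds the matrices $\sum_k\ell_k(a)\ell_k(a)^*$ and $\sum_k\ell_k(b)^*\ell_k(b)$ by $16\norm a^2$, resp.\ $16\norm b^2$. So stability is not restored by imposing the approximate axioms on all matrix levels.
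\end{rem}

\subsection{Almost nested projections}
A nest is a totally ordered family of closed subspaces \cite{Davidson}. The separable counterexample rests on the following finite-dimensional fact.

\begin{prop}\label{prop_nest}
There is an absolute constant $c_1>0$ with the following property. Let $D\ge1$ be an integer, $\theta:=D^{-1/2}$, $N:=2\cdot4^D$ and $n:=2N$. Then there are nonzero projections $\Pi_1,\dots,\Pi_N\in M_n$, with $\Pi_N=1$, such that:
\begin{enumerate}
\item $\norm{(1-\Pi_t)\Pi_s}\le\theta$ whenever $s<t$.
\item If $\rho\colon M_n\to\cLin(H)$ is a nonzero $*$-homomorphism and $Q_1\subseteq\dots\subseteq Q_{N-1}$ are closed subspaces of $H$, then $\gap(Q_t,\rho(\Pi_t)H)\ge c_1$ for some $t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\xi_t,\zeta_t$ ($1\le t\le N$) be an orthonormal basis of $\C^n$. For a set $J$ of indices, let $\pi_J$ be the projection onto $\spn\{\xi_t,\zeta_t:t\in J\}$, and let $E_t$ be the range of $\pi_{[1,t]}$. An \emph{edge} is a pair $(b,a)$ of indices with $a-b\in\{4,4^2,\dots,4^D\}$. Its midpoint is $\mu:=(a+b)/2$. There are at least $ND/2$ edges, and at most $D$ of them have a given left, resp.\ right, endpoint. Since the lengths are powers of $4$:
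\begin{itemize}
\item[(a)] for fixed $b$, the intervals $[\mu,a)$ are pairwise disjoint;
\item[(b)] for fixed $a$, the intervals $[b,\mu]$ are pairwise disjoint.
\end{itemize}
Define $T_t\colon E_t\to E_t^\perp$ as follows. It maps $\xi_b$ to $\zeta_a$ if $(b,a)$ is an edge with $\mu\le t<a$, and it vanishes on all other basis vectors. This is well defined by (a), and $\norm{T_t}\le\sqrt D$. Let $\Pi_t$ be the projection onto the graph of $\theta T_t$.

(1) Let $v\in E_s$ and $v':=v+\theta\pi_{[1,t]}T_sv\in E_t$. Then $T_tv'=T_tv$, and
\[
(v'+\theta T_tv')-(v+\theta T_sv)=\theta\,\big(T_t-\pi_{(t,N]}T_s\big)v.
\]
The operator on the right maps $\xi_b$ to $\zeta_a$ for the edges with $b\le s<\mu\le t<a$, and vanishes on the other basis vectors of $E_s$. By (a) and (b), these edges have distinct left endpoints and distinct right endpoints. So the difference has norm at most $\theta\norm v\le\theta\norm{v+\theta T_sv}$.

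(2) Write $H=(\C^n\otimes H_1)\oplus H_0$ with $\rho(x)=(x\otimes1)\oplus0$. We tensor $E_t$, $T_t$, $\pi_J$ with $H_1$, tensor $\xi_t$, $\zeta_t$ with a fixed unit vector, and take orthogonal complements in $H$. Suppose that all gaps are at most a small number $\beta$. As $\norm{\theta T_t}\le1$, each $Q_t$ is the graph of an operator $S_t\colon E_t\to E_t^\perp$ with $\norm{S_t-\theta T_t}=O(\beta)$. Here and below, the constants are absolute.

Put $x_b:=S_b\xi_b\in E_b^\perp$ and $y_a:=S_{a-1}^*\zeta_a\in E_{a-1}$. As $T_b\xi_b=0$, we have $\norm{x_b}=O(\beta)$. Further, $\norm{y_a}\le2$ and
\[
y_a=\theta\sum_{b:\ (b,a)\text{ edge}}\xi_b+y_a',\qquad\norm{y_a'}=O(\beta).
\]
For an edge $(b,a)$, the vector $\xi_b+x_b$ lies in $Q_b\subseteq Q_{a-1}$, while $\zeta_a-y_a$ is orthogonal to $Q_{a-1}$. Thus
\[
0=\inner{\xi_b+x_b}{\zeta_a-y_a}=-\theta-\inner{\xi_b}{y_a'}+\inner{x_b}{\zeta_a}-\inner{x_b}{y_a}.
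\]
Only indices in $(b,a)$ contribute to the last term. Splitting this interval at $\mu$, we find
\[
\theta\le|\inner{\xi_b}{y_a'}|+\norm{x_b}\,\norm{\pi_{(b,\mu]}y_a}+|\inner{x_b}{\zeta_a}|+\norm{\pi_{(\mu,a)}x_b}\,\norm{y_a}.
\]
Sum the first two terms over the edges with a fixed $a$, and the last two over the edges with a fixed $b$. By (a), (b) and the Cauchy--Schwarz inequality, each of these sums is $O(\beta)\sqrt D$. Hence $\theta ND/2\le O(\beta)N\sqrt D$. As $\theta\sqrt D=1$, $\beta$ is bounded below by an absolute constant.
\end{proof}

\subsection{A separable example}
\begin{thm}\label{thm_separable}
There is an absolute constant $c_2>0$ such that, for every $\eta_0>0$, there are a countable compact metrizable space $X$, a power $n$ of $2$ and an $\eta_0$-subalgebra $V\subseteq\Cnt(X,M_n)$ with $\gap(V,C)\ge c_2$ for every closed subalgebra $C$ of every $C^*$-algebra that contains $\Cnt(X,M_n)$.
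\end{thm}
\begin{proof}
Take the projections of proposition \ref{prop_nest}, with $\theta\le1/4$ to be chosen, and put $\Pi_0:=0$. Consider the $C^*$-algebras $A_j:=\Pi_jM_n\Pi_j+\C1$. An element $a\in A_j$ has the form $b+\lambda$ with $b=\Pi_jb\Pi_j$ and $\norm b\le2\norm a$. So, by part 1 of the proposition,
\begin{equation}\label{eq_nested}
\dist(a,A_k)\le4\theta\norm a\qquad(a\in A_j,\ j\le k).
\end{equation}
Let $X$ be the set of sequences $x$ of positive integers of length $|x|\le N$. Let $O_{x,m}$ consist of $x$ and all its extensions whose next entry is at least $m$, and put $O_x:=O_{x,1}$. With the $O_{x,m}$ as basic neighbourhoods of $x$, the space $X$ is countable, compact and metrizable. The $O_{x,m}$ are clopen, and sequences of length $N$ are isolated. Let
\[
V:=\{f\in\Cnt(X,M_n):\dist(f(x),A_{|x|})\le4\theta\norm f\text{ for all }x\in X\}.
\]

Suppose that $f\in\Cnt(X,M_n)$ satisfies $\dist(f(x),A_{|x|})\le r$ for all $x$, where $r>0$. Each $x$ has a clopen neighbourhood in $O_x$ on which $f$ is within $2r$ of a constant in $A_{|x|}$. A finite disjoint refinement of this cover gives a locally constant function within $2r$ of $f$, and this function belongs to $V$ by \eqref{eq_nested}. Applying this to sums and products shows that $V$ is a $24\theta$-subalgebra. It contains the central projections $1_{O_{x,m}}$ and, by \eqref{eq_nested}, the projections $1_{O_x}\Pi_{|x|}$.

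Now let $\Cnt(X,M_n)$ and a closed algebra $C$ act on a Hilbert space $H$, with $\gap(V,C)\le\delta$ and $4\theta\le\delta\le2^{-n_0}$. We use \S\ref{section_lifting} with $\kappa=2$ and $\phi$ the inclusion. Choose lifts $q_x$ of $1_{O_x}\Pi_{|x|}$, and fix $\tau>0$.

Let $2\le|y|\le N-1$, and let $x$ be $y$ with its last entry removed. Let $e_m$ lift $\chi_m:=1_{O_{y,m}}$. The idempotent $e_1(1-q_y)$ lifts $p:=\chi_1(1-\Pi_{|y|})$, and $q_x$ lifts $p':=1_{O_x}\Pi_{|x|}$. We have $\norm{pp'}\le\theta$. As $\Pi_{|y|}$ commutes with $A_{|y|}$ and each $v\in V$ is continuous at $y$, also $\limsup_m\norm{\chi_m[p,v]}\le8\theta\norm v$. By lemma \ref{lemma_orthogonal}, there is $m(y)$ with
\[
\norm{e_{m(y)}(q_x-q_yq_x)}\le\tau.
\]
Choosing the entries one after another, we find $\gamma\in X$ of length $N$ whose initial segments $x_j$ satisfy $\gamma\in O_{x_j,m(x_j)}$ for $2\le j\le N-1$. Let $e$ lift $1_{\{\gamma\}}$. By lemma \ref{lemma_lift}, the operators $r_j:=eq_{x_j}$ ($1\le j\le N-1$) are idempotents with
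\[
r_j\approx1_{\{\gamma\}}\Pi_j,\qquad\norm{r_{j-1}-r_jr_{j-1}}\le4\tau\quad(j\ge2).
\]
Let $w_j:=r_{N-1}\cdots r_{j+1}r_j$ and $Q_j:=w_jH$. Then $Q_{j-1}\subseteq Q_j$ and $w_jr_j=w_j$. If $\tau$ is small enough in terms of $N$ and $\delta$, then $\norm{w_j-r_j}\le\delta$ for all $j$. So $Q_j$ is closed, and its gap from the range of $1_{\{\gamma\}}\Pi_j$ is $O(\delta)$. Proposition \ref{prop_nest}, applied to $\rho(a):=1_{\{\gamma\}}a$, shows that this is impossible if $\delta$ equals a sufficiently small absolute constant $c_2$. It remains to choose $\theta\le\min(\eta_0/24,c_2/4)$.
\end{proof}

\section{Internal and strictly internal $C^*$-algebras}
\begin{thm}\label{thm_internal}
Let $B$ be a unital $C^*$-algebra that contains a (not necessarily unital) copy of $\ell^\infty(\N,M_2)$. Then $\Gen_B$ has an internal $C^*$-subalgebra $\Alg$, represented by a net of closed self-adjoint linear subspaces, such that there is no internal $\GenC$-algebra isomorphism of any strictly internal algebra onto $\Alg$. In particular, $\Alg$ is not strictly internal.
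\end{thm}
\begin{proof}
For each even $N$, the algebra $\ell^\infty(\Gamma,F)$ of \S\ref{section_main} embeds in $B$. It has a character, given by evaluation at a point of $\Gamma\times\Omega$. Adding this character on the complement of the image of $1$, we can make the embedding unital. Choose even integers $N(\eps)\ge\eps^{-1/\eps}$, and let $\Alg:=[(V_{N(\eps)})_\eps]$. As $(51/N(\eps))_\eps$ is negligible, $\Alg$ is an internal $C^*$-subalgebra by proposition \ref{prop_transfer}(2).

If an isomorphism as in the statement existed, then proposition \ref{prop_transfer}(3) would give $(\eps^{-m},\delta_\eps)$-isomorphisms of Banach algebras onto $V_{N(\eps)}$, for some $m\ge1$ and a negligible net $(\delta_\eps)_\eps$. We may assume that $\delta_\eps\ge51/N(\eps)$. For small $\eps$, we have $\eps^{-m}\ge2$ and $\delta_\eps\le\eps^{mn_0}$. This contradicts theorem \ref{thm_main}.
\end{proof}

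\begin{cor}\label{cor_dichotomy}
Let $B$ be a von Neumann algebra without nonzero finite-dimensional direct summands. Then every internal $C^*$-subalgebra of $\Gen_B$ is strictly internal iff $B$ is commutative.
\end{cor}
\begin{proof}
If $B$ is commutative, apply corollary \ref{cor_commutative}. Otherwise, the complement $B_0$ of the largest commutative direct summand is infinite-dimensional. If the centre of $B_0$ is infinite-dimensional, then it contains infinitely many orthogonal nonzero projections, and each corresponding summand contains a copy of $M_2$. If not, then $B_0$ has an infinite-dimensional factor as a summand, and this factor also contains infinitely many mutually orthogonal copies of $M_2$. In both cases, $B$ contains $\ell^\infty(\N,M_2)$, and theorem \ref{thm_internal} applies.
\end{proof}

The failure is not caused by the size of the ambient algebra:
\begin{cor}\label{cor_CAR}
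Let $B$ be the CAR algebra. Then $\Gen_B$ has an internal $C^*$-subalgebra that is not strictly internal in $\Gen_{B'}$, for any $C^*$-algebra $B'$ containing $B$.
\end{cor}
\begin{proof}
A compact metrizable space $X$ is a quotient of the Cantor set, so $\Cnt(X)$ embeds unitally in $B$. Since $B\otimes M_n\cong B$ when $n$ is a power of $2$, so does $\Cnt(X,M_n)$. Let $V_\eps\subseteq B$ be given by theorem \ref{thm_separable} with $\eta_0=\eps^{1/\eps}$. By proposition \ref{prop_transfer}(1,2), $[(V_\eps)_\eps]$ is an internal $C^*$-subalgebra of $\Gen_B$, and the internal set that the $V_\eps$ define in $\Gen_{B'}$ (the same set, under the natural inclusion) has no representative consisting of closed subalgebras.
\end{proof}

\begin{rem}
Theorem \ref{thm_internal} concerns isomorphisms induced by nets of maps. We make no claim about isomorphisms that are not internal. The remaining case of the classical problem is whether every \emph{separable} $\eta$-$C^*$-algebra is close to a $C^*$-algebra: the spaces $V_N$ are not separable, and the sets in theorem \ref{thm_separable} are not linear.
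\end{rem}

\end{document}
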